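\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\term}[1]{{\textit{\textbf{#1}}}}
\DeclareMathOperator{\Span}{span}

\begin{document}
\baselineskip 18pt

\title[Almost invariant half-spaces]
      {Almost invariant half-spaces from a product formula}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof of the theorem of Androulakis, Popov, Tcaciuc
  and Troitsky on almost invariant half-spaces of operators with a
  minimal orbit. A single formula produces functionals biorthogonal to
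  a sequence of resolvent vectors, so that Picard's theorem, basic
  sequences and weak compactness are not needed. The operator may have
  eigenvalues, and the spectral hypothesis is weaker than the original
  one.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In what follows, $X$ is a complex Banach space, $\mathcal L(X)$ is the
algebra of bounded operators on~$X$, and $\mathbb N=\{1,2,\dots\}$.
Subspaces are closed, and $[x_n]$ is the smallest subspace containing
the sequence $(x_n)$. The resolvent set of $T\in\mathcal L(X)$ is
denoted by $\rho(T)$, and its unbounded component by $\rho_\infty(T)$.

\begin{definition}
  A \term{half-space} is a subspace $Y\subseteq X$ with
  $\dim Y=\dim X/Y=\infty$. It is \term{almost invariant} under $T$
  when $TY\subseteq Y+F$ for some finite-dimensional $F\subseteq X$.
\end{definition}

\begin{definition}
  A sequence in $X$ is \term{minimal} when none of its terms lies in
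  the closed span of the others.
\end{definition}

Almost invariant half-spaces were introduced by Androulakis, Popov,
Tcaciuc and Troitsky, whose main result is the following.

\begin{theorem}[{\cite[Theorem~3.2]{APTT}}]\label{old}
  An operator $T\in\mathcal L(X)$ has an almost invariant half-space
  provided that
  \begin{enumerate}
  \item\label{eig} its point spectrum is empty,
  \item\label{disk} $\rho_\infty(T)$ contains a punctured disk centered
    at~$0$, and
  \item\label{orbit} $(T^ke)_{k=0}^\infty$ is minimal for some $e\in X$.
  \end{enumerate}
\end{theorem}

The half-space in~\cite{APTT} is spanned by vectors $(z_nI-T)^{-1}e$.
One first builds an entire function with very small Taylor
coefficients, and then obtains the points $1/z_n$ as its zeros, by
Picard's theorem. The coefficients define functionals annihilating the
vectors, and separate arguments show that the vectors and the
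functionals are linearly independent. Marcoux, Popov and Radjavi
\cite[Remark~1.3]{MPR} noticed that \eqref{eig} can be omitted. Tcaciuc
and Wallis \cite[Section~3]{TW} replaced Picard's theorem by an
inductive construction of an entire function with real zeros, which
they credit to R.~Israel.

The shortest earlier route to Theorem~\ref{old} known to us is that of
Popov and Tcaciuc \cite[Theorem~2.3]{PT}. They need only a boundary
point of the spectrum which is not an eigenvalue, and they extract a
basic sequence of resolvent vectors using the uniform boundedness
principle, the Kadets--Pe{\l}czy\'nski criterion and the
Eberlein--\v Smulian theorem. Later, Tcaciuc~\cite{T} proved that all
operators on infinite-dimensional complex Banach spaces have almost
invariant half-spaces. We do not reprove these more general results.
The proof in~\cite{T} itself quotes Theorem~\ref{old}
without~\eqref{eig}, so our argument can be used there.

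Our proof chooses the points $z_n$ first, and any distinct points of
$\rho_\infty(T)$ tending to $0$ fast enough will do. Multiplying out
$\prod_{j\ne m}(1-z_j/z)$ then gives a functional which annihilates all
the resolvent vectors except the $m$-th. This settles dimension and
codimension together. We use only the Hahn--Banach theorem, the Neumann
series, the identity theorem and absolutely convergent products.

The resolvent vectors, and the idea of turning a power series into a
functional by means of the orbit, are taken from~\cite{APTT}. Keeping
every other vector is as in~\cite{PT}. Omitting one factor from a
product is Lagrange's interpolation device, a classical source of
biorthogonal systems (see, e.g.,~\cite{Young}). What we add is the
formula~\eqref{fm} and the estimate~\eqref{bound}, which replace both
the search for zeros and the selection of a basic sequence.

\section{Basic tools}\label{tools}

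Fix $T\in\mathcal L(X)$ and $e\in X$. For $z\in\rho(T)$ put
$h(z)=(zI-T)^{-1}e$, so that
\begin{equation}\label{Th}
  Th(z)=zh(z)-e.
\end{equation}
The next two observations are essentially contained in \cite{APTT}
and~\cite{PT}.

\begin{lemma}\label{half}
  Let $z_n\in\rho(T)$ and $f_n\in X^*$ \textup($n\in\mathbb N$\textup)
  be such that $f_m\bigl(h(z_n)\bigr)=0$ precisely when $m\ne n$. Then
  $Y=[h(z_{2n})]$ is a half-space and $TY\subseteq Y+\Span\{e\}$.
\end{lemma}

\begin{proof}
  By the hypothesis, both $\bigl(h(z_n)\bigr)$ and $(f_n)$ are linearly
  independent. Hence $\dim Y=\infty$, and $\dim X/Y=\infty$ because
  $f_1,f_3,f_5,\dots$ vanish on~$Y$. The inclusion follows
  from~\eqref{Th}, as $Y+\Span\{e\}$ is closed.
\end{proof}

If the orbit of $e$ is minimal, the Hahn--Banach theorem provides
$x_k^*\in X^*$ with $x_k^*(T^ie)=\delta_{ki}$ for all $k,i\ge0$.

\begin{lemma}\label{coord}
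  In this case $0\notin\rho_\infty(T)$, and
  $x_k^*\bigl(h(z)\bigr)=z^{-k-1}$ for all $z\in\rho_\infty(T)$ and
  $k\ge0$.
\end{lemma}

\begin{proof}
  For $\abs{z}>\norm{T}$ we have $h(z)=\sum_{i\ge0}z^{-i-1}T^ie$, so
  $z^{k+1}x_k^*\bigl(h(z)\bigr)=1$. By the identity theorem, this
  equality holds throughout $\rho_\infty(T)$.
\end{proof}

We also recall that a product $\prod_j(1+a_j)$ with
$\sum_j\abs{a_j}<\infty$ vanishes only if one of its factors does, and
that it equals $\sum_S\prod_{j\in S}a_j$. Here and below, $S$ runs over
\emph{finite} sets of indices, including the empty set, and $\abs{S}$
is the number of elements of~$S$.

\section{Operators with a minimal orbit}\label{minimal}

In this section we prove Theorem~\ref{old}, with \eqref{eig} omitted
and \eqref{disk} relaxed.

\begin{theorem}\label{main}
  Let $T\in\mathcal L(X)$ and $e\in X$. If $0$ lies in the closure of
  $\rho_\infty(T)$ and $(T^ke)_{k=0}^\infty$ is minimal, then there is a
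  half-space $Y$ with $TY\subseteq Y+\Span\{e\}$.
\end{theorem}

\begin{proof}
  Take numbers $1\le M_0\le M_1\le\dots$ with
  $\norm{x_k^*}\le M_0M_1\cdots M_k$ for all~$k$; for instance,
  $M_k=\max\{1,\norm{x_0^*},\dots,\norm{x_k^*}\}$. Since
  $\rho_\infty(T)$ accumulates at~$0$, it contains distinct points
  $z_1,z_2,\dots$ with $\sum_jM_j\abs{z_j}<\infty$. For a finite set
  $S\subseteq\mathbb N$ write $z_S=\prod_{j\in S}(-z_j)$, and for
  $m\in\mathbb N$ define
  \begin{equation}\label{fm}
    f_m=\sum_{S\not\ni m}z_S\,x_{\abs{S}}^*.
  \end{equation}
  The $i$-th smallest element of $S$ is at least~$i$, so
  $\norm{x_{\abs{S}}^*}\le M_0\prod_{j\in S}M_j$. Therefore
  \begin{equation}\label{bound}
    \sum_S\abs{z_S}\,\norm{x_{\abs{S}}^*}
    \le M_0\prod_{j=1}^\infty\bigl(1+M_j\abs{z_j}\bigr)<\infty,
  \end{equation}
  and \eqref{fm} converges absolutely in~$X^*$. By Lemma~\ref{coord},
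  \begin{displaymath}
    f_m\bigl(h(z_n)\bigr)
    =\sum_{S\not\ni m}z_S\,z_n^{-\abs{S}-1}
    =\frac1{z_n}\prod_{j\ne m}\Bigl(1-\frac{z_j}{z_n}\Bigr).
  \end{displaymath}
  This is zero precisely when $n\ne m$, so Lemma~\ref{half} applies.
\end{proof}

\begin{remark}
  The spectral hypothesis of Theorem~\ref{main} follows from
  condition~\eqref{disk} of Theorem~\ref{old}, which is thus proved. It
  also holds whenever the spectrum of $T$ is real, since then $\rho(T)$
  is connected and dense. So this case, for which \cite{APTT} uses an
  additional rotation argument, is covered as well.
\end{remark}

The same expansion gives a rank-one perturbation of $T$ which leaves
$Y$ invariant. Such perturbations of small norm are known to exist in
general (see~\cite{M}). Here the perturbation is explicit, and the
points $z_n$ become its eigenvalues.

\begin{corollary}
  Let $T$, $e$, $(M_n)$ and $(z_n)$ be as in Theorem~\ref{main} and its
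  proof. There is $g\in X^*$ with
  $\norm{g}\le\prod_j\bigl(1+M_j\abs{z_j}\bigr)-1$ such that the
  operator $Kx=g(x)e$ satisfies $(T+K)h(z_n)=z_nh(z_n)$ for all~$n$.
\end{corollary}

\begin{proof}
  Put $g=-\sum_{S\ne\varnothing}z_S\,x_{\abs{S}-1}^*$. The inequalities
  \begin{displaymath}
    \norm{x_{\abs{S}-1}^*}\le M_0\cdots M_{\abs{S}-1}
    \le\prod_{j\in S}M_j
  \end{displaymath}
  give convergence and the bound on $\norm{g}$. Lemma~\ref{coord} yields
  $g\bigl(h(z_n)\bigr)=1-\prod_j(1-z_j/z_n)=1$, and it remains to
  use~\eqref{Th}.
\end{proof}

\section{Weighted shift operators}\label{w-shifts}

We finish with the examples that motivated~\cite{APTT}, for which the
half-spaces can now be written down. Let $(e_k)_{k=0}^\infty$ be the
unit vector basis of $X=c_0$ or $X=\ell_p$ ($1\le p<\infty$), with
coordinate functionals $(e_k^*)$. Let $Te_{k-1}=w_ke_k$ for
$k\in\mathbb N$, where the weights $w_k$ are non-zero and tend to~$0$.

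\begin{corollary}\label{shifts}
  Let $(z_n)$ be any sequence of distinct non-zero scalars such that
  $\sum_n\abs{z_n}\max_{k\le n}\abs{w_k}^{-1}<\infty$. Then the vectors
  \begin{displaymath}
    e_0+\sum_{k=1}^\infty\frac{w_1\cdots w_k}{z_{2n}^k}\,e_k
    \qquad(n\in\mathbb N)
  \end{displaymath}
  span an almost invariant half-space $Y$ for~$T$, and
  $Z=\{f\in Y^\perp: f(e_0)=0\}$ is an almost invariant half-space
  for~$T^*$.
\end{corollary}

\begin{proof}
  The norm of $T^n$ is the supremum of the moduli of products of $n$
  consecutive weights. Hence $T$ is quasinilpotent and
  $\rho_\infty(T)=\mathbb C\setminus\{0\}$. In the proof of
  Theorem~\ref{main} take $e=e_0$, $x_k^*=e_k^*/(w_1\cdots w_k)$,
  $M_0=1$ and $M_n=\max\{1,\abs{w_1}^{-1},\dots,\abs{w_n}^{-1}\}$. The
  displayed vectors are $z_{2n}h(z_{2n})$, which proves the first
  claim.

  As $Y^\perp\cong(X/Y)^*$ and $X^*/Y^\perp\cong Y^*$, the annihilator
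  $Y^\perp$ is a half-space. So is~$Z$, which has codimension at most
  one in it. Finally, $TY\subseteq Y+\Span\{e_0\}$ implies
  $T^*Z\subseteq Y^\perp$.
\end{proof}

\begin{remark}
  If $\bigl(\abs{w_k}\bigr)$ is decreasing, the condition on $(z_n)$
  reads $\sum_n\abs{z_n/w_n}<\infty$. If, moreover, $X=\ell_2$ and
  $(w_k)\in\ell_2$, then $T^*$ is a Donoghue operator. Every Donoghue
  operator arises in this way, so Corollary~\ref{shifts} gives explicit
  almost invariant half-spaces for these operators and their adjoints.
\end{remark}

\begin{thebibliography}{9}

\bibitem{APTT}
G.~Androulakis, A.~I.~Popov, A.~Tcaciuc and V.~G.~Troitsky,
\emph{Almost invariant half-spaces of operators on Banach spaces},
Integral Equations Operator Theory \textbf{65} (2009), 473--484;
arXiv:0901.0752.

\bibitem{MPR}
L.~W.~Marcoux, A.~I.~Popov and H.~Radjavi,
\emph{On almost-invariant subspaces and approximate commutation},
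J. Funct. Anal. \textbf{264} (2013), 1088--1111; arXiv:1204.4621.

\bibitem{M}
V.~M\"uller,
\emph{Invariant half-spaces for rank-one perturbations},
Preprint No.~58-2020, Institute of Mathematics, Czech Academy of
Sciences, Prague, 2020.

\bibitem{PT}
A.~I.~Popov and A.~Tcaciuc,
\emph{Every operator has almost-invariant subspaces},
J. Funct. Anal. \textbf{265} (2013), 257--265; arXiv:1208.5831.

\bibitem{T}
A.~Tcaciuc,
\emph{The invariant subspace problem for rank-one perturbations},
Duke Math. J. \textbf{168} (2019), 1539--1550; arXiv:1707.07836.

\bibitem{TW}
A.~Tcaciuc and B.~Wallis,
\emph{Controlling almost-invariant halfspaces in both real and complex
settings},
Integral Equations Operator Theory \textbf{87} (2017), 117--137;
arXiv:1608.00388.

\bibitem{Young}
R.~M.~Young,
\emph{An Introduction to Nonharmonic Fourier Series},
Academic Press, New York, 1980.

\end{thebibliography}

\end{document}
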